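# On strongly homogeneous models for cofinality logic: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that theories in $\mathbb L(Q^{\rm cf}_C)$ have strongly $\theta$-saturated models, with prescribed cardinality and prescribed cofinalities for the definable orders. The proof is a direct construction in ZFC and quotes only textbook first order model theory.

## §0 Introduction

The quantifier $Q^{\rm cf}_C$ says of a definable linear order that its cofinality lies in the class $C$. Shelah introduced it in [Sh43] and proved that the resulting logic is compact. His work on the Beth property [Sh199] led to the following notion.

**0.1 Definition.** A logic $\mathcal L$ has the *homogeneous model existence property* if every satisfiable $\mathcal L$-theory has a model in which any two finite tuples of the same $\mathcal L$-type are conjugate under an automorphism.

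For the quantifier of cofinality $\omega$, Mildenberger [Mi] obtained an automorphism for one given pair, using forcing and absoluteness. Shelah [Sh750] proved the full property, in the stronger form stated as Theorem 1.3 below.

Shelah's proof works with elementary chains, here called towers, and with embeddings that preserve certain upper bounds. It shows that the existentially closed towers form an abstract elementary class with amalgamation and joint embedding. It then takes a homogeneous universal member in a cardinal $\lambda=\lambda^{<\lambda}$. The cardinal arithmetic is removed by absoluteness, or by general existence theorems for homogeneous models. Two further constructions are needed, one to control cofinalities and one to compare existential types.

Our simplification is to start from a tower in which each level is bounded in the later ones for the orders of one kind, and cofinal in them for the orders of the other kind. This is a first order condition, so the tower can be taken highly saturated. Every smaller tower then embeds into it, and the embedding can be prescribed on the bottom level (Claim 1.10(1)). This single statement replaces the joint embedding argument and both further constructions, that is, 1.12, 1.15 and 1.17 of [Sh750]. The automorphisms come from a back-and-forth along one chain of towers. We need no forcing, no abstract elementary classes, and not even the compactness of $\mathbb L(Q^{\rm cf}_C)$.

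Several ingredients are borrowed. From [Sh750] come the towers, their embeddings (slightly weakened here), the use of existentially closed towers and their tails, and the final Löwenheim–Skolem step. The omitting types argument in 1.9 is that of Casanovas and Ziegler [CZ], who build on ideas of Shelah and Keisler. The back-and-forth is the usual one for existentially closed structures, on which see [Ho, Ch. 8]. Everything we need from these sources is proved below.

**0.2 Notation and background.** Regular cardinals are infinite, and $|T|$ is the size of the vocabulary of $T$ plus $\aleph_0$. We use first order compactness, the Löwenheim–Skolem theorems, elementary chains, the Tarski–Vaught test, and the following two results (see [CK]).

1) Every structure, possibly many-sorted, has a $\lambda^+$-saturated elementary extension. A $\lambda^+$-saturated structure realizes every finitely satisfiable set of formulas with at most $\lambda$ variables and parameters.

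2) (Omitting types.) Let $S$ be a consistent theory in a countable vocabulary, and let countably many sets of formulas $p(y)$ be given. Suppose that no formula consistent with $S$ implies, modulo $S$, all members of one of these sets. Then some countable model of $S$ omits them all.

**0.3 Definition.** A model is *strongly $\theta$-saturated* if it is $\theta$-saturated and any two sequences of the same length $<\theta$ and the same type are conjugate under an automorphism. It is *strongly $(\mathcal L,\theta)$-saturated* if this holds with $\mathcal L$-types in place of first order types.

## §1 On towers and their unions

**1.1 Definition.** 1) An *order* is a non-empty linear order without a last element. One may read "linear quasi-order" throughout, with no change in the proofs. So both versions of the quantifier in [Sh750] are covered.

2) Let $C$ be a class of regular cardinals. We write $M\models_C(Qx,y)\varphi(x,y,\bar a)$ if the relation defined by $\varphi(x,y,\bar a)$ is an order on its field and has cofinality in $C$. The logic $\mathbb L(Q)$ with this semantics is $\mathbb L(Q^{\rm cf}_C)$.

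**1.2 Convention.** 1) $T^*$ is a complete theory in $\mathbb L(Q)$, of vocabulary $\tau$, and $R\models_{C_*}T^*$ for some infinite model $R$ and some class $C_*$. Modulo $T^*$, each formula $\psi$ is equivalent to a predicate $P_\psi\in\tau$. The first order part $T$ of $T^*$ is thus complete and eliminates quantifiers.

2) Let $M\models T$. An *order over $M$* is a first order formula $X=\varphi(x,y,\bar a)$, with $\bar a$ from $M$, which defines an order in $M$. It is a *1-order* if $M\models P_{(Qx,y)\varphi}(\bar a)$, and a *0-order* otherwise. Both are first order conditions on $\bar a$. Note that $T$ says that $P_{(Qx,y)\varphi}(\bar a)$ holds only when $\varphi(x,y,\bar a)$ defines an order.

3) For $N\succ M$, the order defined by $X$ in $N$ is $(X(N),\le_X)$.

**1.3 Theorem** (Shelah). *Let $\chi\ne\kappa$ be regular, let $\aleph_0\le\theta\le\min\{\chi,\kappa\}$, and let $\mu=\mu^{<\theta}\ge 2^{|T|}+\chi+\kappa$. Then $T$ has a model $M$ such that:*

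*(a) $M$ has cardinality $\mu$ and is strongly $\theta$-saturated;*

*(b) in $M$, every 0-order has cofinality $\chi$ and every 1-order has cofinality $\kappa$;*

*(c) whenever $\kappa\in C$ and $\chi\notin C$, we have $M\models_C T^*$, and $M$ is strongly $(\mathbb L(Q^{\rm cf}_C),\theta)$-saturated.*

This is Theorem 1.5 of [Sh750]. The proof follows 1.10. All cofinalities will be computed by the next observation.

**1.4 Observation.** If $\nu$ is regular and an order is the union of a $\subseteq$-increasing $\nu$-sequence of bounded subsets, then it has cofinality $\nu$.

*Proof.* Choosing a bound for each subset gives a cofinal set of size $\le\nu$. A set of size $<\nu$ lies in one of the subsets, so it is not cofinal. $\square$

**1.5 Definition.** 1) A *tower* is an elementary chain $\bar M=\langle M_\alpha:\alpha<\chi\rangle$ of models of $T$, not necessarily continuous. Its union is $M_\chi$, and $\|\bar M\|=\|M_\chi\|+|T|+\chi$. For $\gamma<\chi$, its *$\gamma$-tail* is the tower $\langle M_{\gamma+\alpha}:\alpha<\chi\rangle$.

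2) For a 0-order $X$ over $M_\alpha$, an *$(\alpha,X)$-bound* is an upper bound of $X(M_\alpha)$ in $X(M_{\alpha+1})$.

3) An *embedding* $f:\bar M\to\bar N$ is an elementary embedding $M_\chi\to N_\chi$ which maps each $M_\alpha$ into $N_\alpha$, and maps $(\alpha,X)$-bounds of $\bar M$ to $(\alpha,f(X))$-bounds of $\bar N$. We write $\bar M\le\bar N$ if the inclusion is an embedding.

4) We also regard a tower as a many-sorted structure. Its sorts are the $\tau$-structures $M_\alpha$, $\alpha<\chi$. It has symbols for the inclusions $M_\alpha\to M_\beta$. For each $\alpha$ and first order $\varphi$, it has a relation $B_{\alpha,\varphi}(\bar a,b)$ meaning that $X=\varphi(x,y,\bar a)$ is a 0-order over $M_\alpha$ and $b$ is an $(\alpha,X)$-bound. Formulas over towers, and saturation of towers, refer to this structure.

**1.6 Fact.** 1) Up to isomorphism, the towers are the models of a first order theory. Their embeddings are exactly their embeddings as many-sorted structures.

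2) The union of a $\le$-increasing chain of towers, taken level by level, is a tower extending each of them.

*Proof.* 1) The axioms say that the sorts are models of $T$, that the maps between them are commuting embeddings, and that each $B_{\alpha,\varphi}$ obeys its definition. Embeddings between models of $T$ are elementary, by quantifier elimination. An elementary map respecting the levels automatically preserves $\neg B_{\alpha,\varphi}$, since an element of $M_\alpha$ witnessing that $b$ is not a bound is mapped to such a witness in $N_\alpha$.

2) The levels are unions of elementary chains. A bound in one tower of the chain is a bound in all later ones, hence in the union. $\square$

**1.7 Definition.** 1) A tower $\bar M$ is *closed* if every quantifier-free formula over $\bar M$ which has a solution in some tower $\bar N\ge\bar M$ has a solution in $\bar M$.

2) Write $M\lhd N$ if $M\prec N$ and

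- $X(M)$ is bounded in $X(N)$ for every 0-order $X$ over $M$;
- $Y(M)$ is cofinal in $Y(N)$ for every 1-order $Y$ over $M$.

3) A tower $\bar N$ is *good* if $N_\alpha\lhd N_\beta$ whenever $\alpha<\beta<\chi$. This is expressed by a set of first order sentences about $\bar N$.

**1.8 Claim.** *1) Every tower extends to a closed tower.*

*2) The union of an increasing chain of closed towers is closed.*

*3) Every tail of a closed tower is closed.*

*Proof.* 1) Run through the quantifier-free formulas over the tower. At each step pass to an extension in which the current formula has a solution, if there is one, and take unions at limits. Repeat the whole process $\omega$ times and take the union.

2) The parameters of a formula lie in one member of the chain.

3) Let $\bar N$ extend the $\gamma$-tail of a closed tower $\bar M$. Placing $\langle M_\alpha:\alpha<\gamma\rangle$ in front of $\bar N$ gives an extension of $\bar M$: for $\alpha<\gamma$, the $(\alpha,X)$-bounds survive because level $\alpha$ is unchanged. Now apply the closedness of $\bar M$ to formulas involving only the sorts $\ge\gamma$. $\square$

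**1.9 Claim.** *For every $\lambda$ there is a good $\lambda^+$-saturated tower.*

*Proof.* By compactness and 0.2(1), it suffices to satisfy any finitely many of the axioms for good towers. These mention finitely many sorts and formulas. So we may restrict $T$ to a countable vocabulary closed under $\varphi\mapsto P_{(Qx,y)\varphi}$, and look for a finite $\lhd$-chain. As $\lhd$ is transitive, it is enough to extend each countable model $M$ to a countable $N$ with $M\lhd N$. This follows from $\omega$ applications of the next statement, running through the 0-orders over $M$.

$(*)$ If $M$ is countable and $X$ is a 0-order over $M$, then there is a countable $N\succ M$ such that $X(M)$ is bounded in $X(N)$, and $Y(M)$ is cofinal in $Y(N)$ for every 1-order $Y$ over $M$.

Let $S$ be the elementary diagram of $M$ together with $\{m\le_X c:m\in X(M)\}$, where $c$ is a new constant. A sentence $\delta(c)$ is consistent with $S$ exactly when $\delta(x)$ holds for cofinally many $x\in X(M)$. We need a countable model of $S$ omitting, for each 1-order $Y$ over $M$, the set
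$$p_Y(y)=\{n\le_Y y:n\in Y(M)\}.$$
If there is none, then by 0.2(2) some $\psi(c,y)$ consistent with $S$ implies some $p_Y$ modulo $S$. This means that in $M$:

(i) for cofinally many $x\in X$, there is $y$ with $\psi(x,y)$;

(ii) for each $n\in Y$, all sufficiently large $x\in X$ satisfy $\forall y\,(\psi(x,y)\to n\le_Y y)$.

The existence of parameters for which $X$ is a 0-order, $Y$ is a 1-order, and (i) and (ii) hold is a first order sentence. So such parameters exist in $R$, and we now work there.

Let $\nu=\operatorname{cf}(X)$. By (i), choose an increasing cofinal sequence $\langle x_i:i<\nu\rangle$ in $X$ and elements $y_i$ with $\psi(x_i,y_i)$. By (ii), $Y$ is the increasing union of the bounded sets
$$\{n\in Y: n\le_Y y_j\text{ for all }j\ge i\},\qquad i<\nu.$$
So $\operatorname{cf}(Y)=\operatorname{cf}(X)$ by 1.4. This is impossible, since $\operatorname{cf}(Y)\in C_*$ and $\operatorname{cf}(X)\notin C_*$. $\square$

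**1.10 Claim.** *Let $\bar M$ be a tower, and let $\bar N$ be a good $\|\bar M\|^+$-saturated tower. Each of the following extends to an embedding $\bar M\to\bar N$:*

*1) any partial elementary map from $M_0$ to $N_0$, including the empty map;*

*2) any embedding $\bar A\to\bar N$, where $\bar A\le\bar M$ is closed.*

*Proof.* 1) We choose increasing elementary embeddings $f_\alpha:M_\alpha\to N_\alpha$. For $\alpha=0$ and for limit $\alpha$, the saturation of $N_\alpha$ lets us extend the given map, respectively $\bigcup_{\beta<\alpha}f_\beta$.

Suppose $f_\alpha$ is chosen. As $\bar N$ is good, for each 0-order $X$ over $M_\alpha$ we can pick an $(\alpha,f_\alpha(X))$-bound $c_X\in N_{\alpha+1}$. Let $p$ be the type of $M_{\alpha+1}$ over $M_\alpha$, in variables $\langle x_b:b\in M_{\alpha+1}\rangle$. It suffices to realize in $N_{\alpha+1}$ the set
$$\Gamma=f_\alpha(p)\cup\{c_X\le_{f_\alpha(X)}x_b:\ b\text{ is an }(\alpha,X)\text{-bound of }\bar M\}.$$
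Indeed, a realization gives an elementary $f_{\alpha+1}\supseteq f_\alpha$ which preserves these bounds, and then $\bigcup_{\alpha<\chi}f_\alpha$ is the required embedding.

By saturation we need only check finite satisfiability. Take $\psi(\bar x)\in p$ and $(\alpha,X_k)$-bounds $b_k$ for $k<n$, with each $x_{b_k}$ among $\bar x$. For any elements $u_k\in X_k(M_\alpha)$, the formula
$$\sigma(\bar u)=\exists\bar x\,\Big(\psi(\bar x)\wedge\bigwedge_{k<n}u_k\le_{X_k}x_{b_k}\Big)$$
holds in $M_{\alpha+1}$, as witnessed by $x_b=b$. Hence it holds in $M_\alpha$. Thus
$$M_\alpha\models(\forall u_0\in X_0)\cdots(\forall u_{n-1}\in X_{n-1})\ \sigma(\bar u).$$
Transfer this sentence by $f_\alpha$ to $N_{\alpha+1}$ and substitute $u_k=c_{X_k}$. This satisfies the given finite part of $\Gamma$.

2) As $\bar A$ is closed, the quantifier-free type of $\bar M$ over $\bar A$ is finitely satisfiable in $\bar A$. Its image under the given embedding is therefore finitely satisfiable in $\bar N$, and so is realized there. By 1.6(1), a realization is the required extension. $\square$

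**Proof of Theorem 1.3.** We build a continuous increasing chain $\langle\bar M^i:i\le\kappa\rangle$ of closed towers, and towers $\bar N^i$ for $i<\kappa$, such that
$$\bar M^i\le\bar N^i\le\bar M^{i+1},\qquad \bar N^i\text{ is good and }\|\bar M^i\|^+\text{-saturated}.$$
Let $\bar M^0$ be a closed extension of a constant tower whose model has size $\mu$. Given $\bar M^i$, obtain $\bar N^i$ from 1.9 and 1.10(1), renaming elements so that the embedding is an inclusion. Then obtain $\bar M^{i+1}$ from 1.8(1). At limits use 1.8(2). Put
$$M^*=\bigcup\{M^i_\alpha:i<\kappa,\ \alpha<\chi\}.$$
As $\kappa$ and $\chi$ are regular and $\ge\theta$, every subset of $M^*$ of size $<\theta$ lies in some $M^i_\gamma$ with $i<\kappa$ and $\gamma<\chi$.

$(*)_1$ *$M^*$ is $\theta$-saturated.*

Every 1-type over $M^i_\gamma$ is realized in $N^i_\gamma$.

$(*)_2$ *In $M^*$, the 0-orders have cofinality $\chi$ and the 1-orders have cofinality $\kappa$.*

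Let $X$ be a 0-order over $M^i_\gamma$. For $\gamma\le\alpha<\chi$, the good tower $\bar N^i$ has an $(\alpha,X)$-bound, which remains one in $\bar M^\kappa$. So $X(M^*)$ is the increasing union of the bounded sets $X(M^\kappa_\alpha)$, for $\gamma\le\alpha<\chi$. Apply 1.4.

Let $Y$ be a 1-order over $M^i_\gamma$, and let $i\le j<\kappa$. As $\bar N^j$ is good, for each element of $Y(M^j_\chi)$ we can choose an element of $Y(N^j_\gamma)$ above it. By the saturation of $N^j_\gamma$, the chosen elements have a common upper bound. So $Y(M^*)$ is the increasing union of the bounded sets $Y(M^j_\chi)$, for $i\le j<\kappa$. Apply 1.4 again.

$(*)_3$ *If $\bar a,\bar b$ have length $<\theta$ and the same type in $M^*$, then some automorphism $f_{\bar a,\bar b}$ of $M^*$ maps $\bar a$ to $\bar b$.*

Say both sequences lie in $M^i_\gamma$. Replace all the towers by their $\gamma$-tails. This leaves $M^*$ unchanged and, by 1.8(3), preserves all the properties of the construction. So we may assume $\gamma=0$.

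For $i<j\le\kappa$ we choose increasing maps $f_j$, each an isomorphism between two closed towers $\le\bar M^j$.

- By 1.10(1), let $f_{i+1}$ embed $\bar M^i$ into $\bar N^i$ and send $\bar a$ to $\bar b$.
- At limits take unions. The domain and range are closed by 1.8(2).
- Given $f_j$ with $j$ even, use 1.10(2) to extend it to an embedding $f_{j+1}:\bar M^j\to\bar N^j$. For $j$ odd, extend $f_j^{-1}$ in this way and let $f_{j+1}$ be the inverse.

At each successor step, the domain and range of $f_{j+1}$ are isomorphic to $\bar M^j$, so they are closed, and both are $\le\bar M^{j+1}$. By the alternation, $f_\kappa$ is an automorphism of $M^*$. This proves $(*)_3$.

We now reduce the cardinality. Every $A\subseteq M^*$ of size $\mu$ is contained in some $A'\subseteq M^*$ of size $\mu$ which includes:

- a realization of each 1-type over each subset of $A$ of size $<\theta$;
- a cofinal subset of $X(M^*)$ for each order $X$ with parameters in $A$;
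- the sets $f_{\bar a,\bar b}(A)$ and $f_{\bar a,\bar b}^{-1}(A)$, for all $\bar a,\bar b$ from $A$ as in $(*)_3$.

This is possible because $\mu^{<\theta}=\mu\ge\chi+\kappa$, and there are at most $2^{|T|+\nu}\le\mu$ types over a set of size $\nu<\theta$.

Starting from any set of size $\mu$, iterate $A\mapsto A'$ for $\kappa$ steps, taking unions at limits. Let $M$ be the union. It has size $\mu$, and each of its subsets of size $<\theta$ lies in one of the stages. By the first item and the Tarski–Vaught test, $M$ is a $\theta$-saturated elementary submodel of $M^*$. By the second, each order over $M$ has the same cofinality in $M$ as in $M^*$. By the third, $f_{\bar a,\bar b}$ restricts to an automorphism of $M$ whenever $\bar a,\bar b$ are from $M$. This proves (a) and (b).

For (c), we check by induction that under $\models_C$ every formula $\psi$ is equivalent in $M$ to $P_\psi$. For atomic formulas, connectives and $\exists$, the equivalences needed are sentences of $T$. The formula $(Qx,y)\psi$ is equivalent to $(Qx,y)P_\psi$ by induction, hence to $P_{(Qx,y)P_\psi}$ by (b), hence to $P_{(Qx,y)\psi}$ because $M\models T$. So $M\models_C T^*$, and $\mathbb L(Q^{\rm cf}_C)$-types in $M$ reduce to first order types. Now (a) gives the rest of (c). $\square_{1.3}$

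**Remark.** Claim 1.9 becomes immediate if one quotes from [Sh43], as [Sh750] does, that satisfiability does not depend on the non-trivial class $C$. Take $C_*$ to consist of the regular cardinals $\le|T|+\chi$. Choose increasing $M_\alpha\prec R$ of size $\le|T|+\chi$, each containing a cofinal subset of every 1-order over itself, and upper bounds for the 0-orders of the earlier levels. This is a good tower. We proved 1.9 directly so that nothing about cofinality logic has to be quoted.

**1.11 Conclusion** (Shelah). *If $C$ contains some but not all regular cardinals, then $\mathbb L(Q^{\rm cf}_C)$ has the homogeneous model existence property.*

*Proof.* Take a model of the given theory. If it is finite, it is already as required. Otherwise expand it by a predicate for each formula, and let $T^*$ be the complete theory of the expansion. Apply 1.3 with $\kappa\in C$, a regular $\chi\notin C$, $\theta=\aleph_0$ and $\mu=2^{|T|}+\chi+\kappa$. The new predicates are definable in $\mathbb L(Q^{\rm cf}_C)$, so the reduct of $M$ to the original vocabulary is as required. $\square$
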